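\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,mathrsfs,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\sL}{\mathscr L}
\newcommand{\sW}{\mathscr W}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\ve}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[Parabolic equations with general degeneracy]{Nondivergence form parabolic equations with general degeneracy on the upper half space}
\author{Claude}
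\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider parabolic equations in nondivergence form on $\{x_d>0\}$ whose diffusion matrix is $\mu(x_d)$ times a uniformly elliptic matrix. Here $\mu$ is any positive function with locally integrable reciprocal. For the model equation with $d\ge2$, we find all $\mu$, $p$, and $\gamma$ for which the $W^{1,2}_p$ estimate with weight $x_d^\gamma$ holds. The answer is a local reverse H\"older inequality for $1/\mu$ together with an explicit range of $\gamma$. In particular, we obtain the sharp range for $\mu=x_d^\alpha$ and every real $\alpha$. Under the same conditions, we prove unique solvability in weighted mixed-norm spaces for coefficients which, apart from one, are only measurable in $(t,x_d)$ and have small mean oscillation in the other variables.
\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Settings}
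For $T\in(-\infty,\infty]$, put $\Omega_T=(-\infty,T)\times\bR^d_+$ and $\Omega=\Omega_\infty$, and write $x=(x',x_d)$. We are concerned with the problem
\begin{equation}\label{main}
a_0u_t+\lambda c_0u-\mu(x_d)a_{ij}D_{ij}u=\mu(x_d)f\ \text{ in }\Omega_T,\qquad u=0\ \text{ on }\{x_d=0\}.
\end{equation}
Here $\lambda>0$, and the coefficients are measurable functions of $(t,x)$ with
\begin{equation}\label{ell}
\nu\le a_0,c_0\le\nu^{-1},\qquad a_{ij}\xi_i\xi_j\ge\nu|\xi|^2,\qquad |a_{ij}|\le\nu^{-1}.
\end{equation}
After symmetrizing and dividing by $a_{dd}$, we may and do assume that $a_{ij}=a_{ji}$ and $a_{dd}=1$. The only standing hypotheses on $\mu$ are $0<\mu<\infty$ and $1/\mu\in L_{1,\rm loc}((0,\infty))$. We set
\[
m=1/\mu,\qquad k(s)=s\,m(s),\qquad \kappa(s)=s\int_s^{2s}m .
\]
The equation then reads $\sL u=f$, and its model case is $\sL_0u=f$, where
\[
\sL u=m(a_0u_t+\lambda c_0u)-a_{ij}D_{ij}u,\qquad \sL_0u=m(u_t+\lambda u)-\Delta u .
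\]
For $f\in C_0^\infty(\Omega)$, the equation $\sL_0u=f$ has exactly one distributional solution with $Du,\,u/x_d,\,\sqrt m\,u\in L_2(\Omega)$. This follows from the Fourier transform in $t$ and the Lax--Milgram theorem. We call it the \emph{energy solution}.

Dong, Phan, and Tran \cite{DPT} developed a weighted Sobolev theory of \eqref{main} for $\mu\approx x_d^\alpha$ with $0<\alpha<2$. Our first theorem determines for which $\mu$ such a theory exists.

\begin{theorem}\label{thm1}
Let $d\ge2$, $p\in(1,\infty)$, $\gamma\in\bR$, and $\theta=(\gamma+1)/p$. The following are equivalent.

\textup{(i)} There is $N$ such that, for all $\lambda>0$ and $f\in C_0^\infty(\Omega)$, the energy solution satisfies
\begin{equation}\label{est}
\|mu_t\|+\lambda\|mu\|+\|D^2u\|\le N\|f\|
\end{equation}
in the norm of $L_p(\Omega,x_d^\gamma\,dx\,dt)$.

\textup{(ii)} We have $0<\theta<2$, and there is $K$ such that
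\begin{equation}\label{RH}
\Big(\fint_a^bm^p\Big)^{1/p}\le K\fint_a^bm\qquad\text{whenever }0<a<b\le2a.
\end{equation}
If $\theta\le1$, there is in addition $\ve>0$ such that
\begin{equation}\label{G}
\kappa(s)\le K(s/S)^{1-\theta+\ve}\kappa(S)\qquad\text{whenever }0<s<S.
\end{equation}
\end{theorem}

For $\mu=x_d^\alpha$ with any $\alpha\in\bR$, we have $\kappa(s)=cs^{2-\alpha}$. Thus \eqref{est} holds if and only if
\begin{equation}\label{range}
p\min\{(\alpha-1)_+,1\}-1<\gamma<2p-1 .
\end{equation}
If $\alpha\ne2$, scaling shows that outside this range the estimate fails for each fixed $\lambda$. The theorem also covers interior degeneracies. For instance, $\mu=|x_d-1|^\beta$ satisfies \eqref{RH} exactly when $\beta p<1$.

Theorem \ref{thm2} below shows that (ii) is still sufficient for rough coefficients and for mixed norms. It also allows Muckenhoupt weights in $x$.

\subsection{Relevant literature}
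The closest result is \cite[Theorem 2.2]{DPT}. There $0<\alpha<2$, and $a_{ij},a_0,c_0$ have small mean oscillation in $(t,x')$. The divergence form analogue is \cite{DPTdiv}. Theorem \ref{thm2} contains the solvability and the estimate \eqref{est} of \cite{DPT}; see Remark \ref{remDPT}. Even for $0<\alpha<2$ it asks less, since $a_{ij}$ need no regularity in $t$, and $c_0$ needs none at all.

The case $\alpha\ge2$ was left open in \cite{DPT}. Dong and Ryu \cite{DR} treated $\alpha=2$, with $a_{ij}$ measurable in $(t,x_d)$ except for $a_{dd}$, and they survey earlier work on strong degeneracy with continuous coefficients. They also allow lower-order terms, and every $\gamma$ when $\lambda$ is large. These two features are not covered here. For $\alpha=0$ and the same class of coefficients, see \cite{D12,DK15}. Some restriction on $a_{dd}$ is known to be needed \cite{Kr16}. Operators with constant coefficients and powers $\alpha<2$ are studied in \cite{MNS,Ne}, and elliptic equations with a factor whose logarithm is Lipschitz in \cite{KR}.

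Muckenhoupt weights as coefficients appear in \cite{FP1} for divergence form equations, under a smallness condition on the weighted mean oscillation. In nondivergence form, Harnack inequalities and $W^{2,\ve}$ estimates are proved in \cite{CFP,FP2}. We impose no smallness on $\mu$. Reverse H\"older conditions are classical sufficient conditions for $L_p$ estimates of Schr\"odinger operators \cite{Sh}. We are not aware of an earlier characterization such as Theorem \ref{thm1}.

\subsection{Main ideas and approaches}
As in \cite{D12}, we estimate tangential derivatives first and then reduce to one space dimension. The tangential estimate holds for every $m$. We prove it by a random measure-preserving change of variables, a variant of the methods of Coifman--Weiss \cite{CW} and Krylov--Priola \cite{KP}. The one-dimensional estimate comes from dominating the resolvent by a maximal function for the measure $x^2m\,dx$.

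Variable coefficients are treated by the level set method of Caffarelli and Peral \cite{CP}. The use of a weighted underlying measure, and the partition of unity in time, follow \cite{DPT}. When $\theta>1$ there may be no cylinders adapted to the boundary. We then use Krylov's localization \cite{Kr99} and slowly varying cutoffs, as in \cite{DR}. Necessity is proved by testing the resolvent. The endpoint $\theta=1$ requires imaginary spectral parameters.

\subsection*{Organization of the paper}
Section \ref{s2} states the general theorem, and Section \ref{s3} collects facts on weights and cylinders. Section \ref{s4} treats coefficients independent of $x'$. Theorems \ref{thm2} and \ref{thm1} are proved in Sections \ref{s5} and \ref{s6}, respectively.

\section{Function spaces, parabolic cylinders, and main results}\label{s2}

\subsection{Function spaces}
Given weights $\omega_0(t)$ and $w(x)$, let $L_{q,p}(\Omega_T)$ have the norm
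\[
\|g\|=\Big(\int_{-\infty}^T\Big(\int_{\bR^d_+}|g|^pw\,dx\Big)^{q/p}\omega_0\,dt\Big)^{1/q}.
\]
Let $\cC$ consist of the restrictions to $\Omega$ of those functions in $C_0^\infty(\bR^{d+1})$ that vanish on $\{x_d=0\}$. We define $\sW=\sW(m)$ as the closure, in the norm $\|mu\|+\|mu_t\|+\|D^2u\|$, of the elements of $\cC$ for which this norm is finite. The space $\sW(\Omega_T)$ consists of the restrictions to $\Omega_T$.

If $w=x_d^\gamma$ with $\gamma>p-1$, cutting off near the boundary shows that $C_0^\infty(\Omega)$ is dense in $\sW$. For $\gamma<p-1$, test functions vanishing \emph{near} the boundary, as written in \cite{DPT}, would also force $D_du=0$ there. This is why we use $\cC$.

We write $d\sigma=x_d\,dx$, and use the same letter for $x_d\,dx\,dt$. The class $A_p(\sigma)$ is defined with cubes contained in $\bR^d_+$.

\subsection{Parabolic cylinders}
All boxes have sides parallel to the axes. To a cube $C=C'\times(a,b)\subset\bR^d_+$ we attach the time scale
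\[
\tau(C)=\frac{b-a}{b}\int_a^bk,
\]
which increases with $C$. A cylinder $J\times C$ is \emph{admissible} if $b\le2a$ and $|J|=\tau(C)$. For such a cylinder, $\tau(C)\approx(b-a)\int_a^bm$.

\subsection{Main results}
We call coefficients \emph{simple} if they have the form
\[
\bar a_{ij}=\bar a_{ij}(t,x_d),\qquad \bar a_0=\beta_1(t)\beta_2(x_d).
\]
For a box $R$, let
\[
\operatorname{osc}(R)=\inf\fint_R\Big(\sum_{i,j}|a_{ij}-\bar a_{ij}|+|\log a_0-\log\bar a_0|\Big)\,dx\,dt,
\]
where the infimum is over simple coefficients. Partial averages of $a_{ij}$ and $\log a_0$ attain it up to a constant factor. We may therefore always take $\bar a_{ij}$ to satisfy \eqref{ell}, with $\bar a_{dd}=1$ and $\nu^2\le\beta_1,\beta_2\le\nu^{-2}$.

\begin{assumption}[$\tau_0,\delta$]\label{ass}
We have $\operatorname{osc}(J\times C)\le\delta$ for every admissible cylinder in $\Omega_T$ with $|J|\le\tau_0$.
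\end{assumption}

\begin{theorem}\label{thm2}
Let $d\ge1$, $p,q\in(1,\infty)$, and $[\omega_0]_{A_q(\bR)}\le K$. Suppose that one of the following holds.

\textup{(A)} $w=x_d^\gamma$ with $p-1<\gamma<2p-1$, and \eqref{RH} holds.

\textup{(B)} $[k]_{A_\infty(\bR_+)}\le K$, $[w/x_d]_{A_p(\sigma)}\le K$, and for every cube $C\subset\bR^d_+$,
\begin{equation}\label{P}
\Big(\frac1{w(C)}\int_Ck^pw\,dx\Big)^{1/p}\le K\fint_Ck\,dx .
\end{equation}

Then there are positive $\delta,\lambda_0,N$, depending only on $d,p,q,\nu,K$, and on $\gamma$ in case \textup{(A)}, with the following property. Let Assumption \ref{ass} $(\tau_0,\delta)$ hold for some $\tau_0\in(0,\infty]$, and let $\lambda>\lambda_0/\tau_0$. Then for every $f\in L_{q,p}(\Omega_T)$, problem \eqref{main} has a unique solution $u\in\sW(\Omega_T)$, and \eqref{est} holds in $L_{q,p}(\Omega_T)$.
\end{theorem}

\begin{corollary}\label{cor}
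Condition \textup{(ii)} of Theorem \ref{thm1} implies \textup{(A)} or \textup{(B)} with $w=x_d^\gamma$. In particular, Theorem \ref{thm2} applies when $\mu\approx x_d^\alpha$, $\alpha\in\bR$, and \eqref{range} holds.
\end{corollary}

\begin{proof}
Let $0<\theta\le1$. Since $-1<\gamma<2p-1$, we have $x_d^{\gamma-1}\in A_p(\sigma)$. On intervals $(a,b)$ with $b\le 2a$, \eqref{RH} gives \eqref{P} and a reverse H\"older inequality for $k$. If $b>2a$, then $\int_a^bk\ge c\kappa(b)$, while \eqref{RH} and \eqref{G} give
\[
\int_0^bk^px^\gamma\,dx\le N\sum_{j\ge0}\kappa(2^{-j}b)^p(2^{-j}b)^{(\theta-1)p}\le N\kappa(b)^pb^{(\theta-1)p}.
\]
This is \eqref{P}. The same computation, with $\gamma=0$ and an exponent close to $1$ in place of $p$, shows that $k\in A_\infty(\bR_+)$.
\end{proof}

\begin{remark}\label{remDPT}
In \cite[Theorem 2.2]{DPT}, $k\approx x_d^{1-\alpha}$ and $w=x_d^{p\beta+\gamma_1}\omega_1$, where
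\[
(\alpha-1)_+\le\beta<1,\qquad -\beta<\gamma_1\le1-\beta,\qquad \omega_1\in A_p(\mu_1),\quad d\mu_1=x_d^{\gamma_1}dx.
\]
On $C=C'\times(a,b)$, bound nonnegative powers of $x_d$ by the same powers of $b$. This gives
\[
w(C)\le b^{p\beta}\!\int_C\omega_1d\mu_1,\qquad \int_Cx_d^{p'}w^{1-p'}dx\le b^{p'(1-\beta-\gamma_1)}\!\int_C\omega_1^{1-p'}d\mu_1,
\]
so $w/x_d\in A_p(\sigma)$. Likewise $\int_Ck^pw\le Nb^{p(1-\alpha+\beta)}\int_C\omega_1d\mu_1$, and \eqref{P} follows from the doubling property of $\omega_1d\mu_1$. Hence (B) holds.

Each admissible cylinder lies in a cylinder of \cite{DPT} of comparable size. So \cite[Assumption 2.1]{DPT} implies Assumption \ref{ass} $(c\rho_0^{2-\alpha},N\delta)$. The additional first-order estimate of \cite{DPT} is not discussed here.
\end{remark}

\begin{remark}
Our necessity result concerns $d\ge2$, power weights, and estimates uniform in $\lambda$. For general $w$ we prove only sufficiency.
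\end{remark}

\section{Preliminaries}\label{s3}
In this section (A) or (B) holds, $\omega_0\in A_p$, and $\omega=\omega_0w$. We use freely the standard theory of Muckenhoupt weights over doubling measures \cite{Gr}.

\subsection{Weights}
In both cases $w/x_d\in A_p(\sigma)$. Also, for each $\Lambda>1$, $m\in A_\infty((a,\Lambda a))$ uniformly in $a$. In particular, $\kappa(s)\approx\kappa(S)$ when $s\approx S$.

Put $\psi_C=k/\fint_Ck$. There is $p_1>p$ such that
\begin{equation}\label{p1}
\int_C\psi_C^{p_1}w\,dx\le Nw(C)
\end{equation}
for all cubes in case (B), and for cubes with $b\le2a$ in case (A). Indeed, by the $A_\infty$ properties of $k$ and $w$, we have $\psi_C\ge c$ on a subset of $C$ of $w$-measure at least $w(C)/2$. Thus \eqref{P}, or \eqref{RH}, is a reverse H\"older inequality for $k$ with respect to $w\,dx$, and Gehring's lemma applies.

Similarly, on an interval where $k\in A_\infty$, the mean of $\min(k,nx)$ is comparable to the smaller of the means of $k$ and $nx$. The corresponding statement for maxima is trivial. Consequently,
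\begin{equation}\label{trunc}
\text{(A) and (B) persist, uniformly in $n$, for $\min(m,n)$ and $\max(m,1/n)$.}
\end{equation}

\subsection{A filtration of partitions and a maximal function}
Let $\cD$ be the family of cylinders $Q=J\times C$, where $C\subset\bR^d_+$ is a dyadic cube and $J$ is a dyadic interval with $\tau(C)/2<|J|\le\tau(C)$. In case (A) we omit the cubes that touch $\{x_d=0\}$. By the monotonicity of $\tau$, this is a nested family, and each cylinder has size comparable to that of its parent.

In case (B), every cylinder has a parent. In case (A), the cylinders with $C=C'\times(\rho,2\rho)$ have none. We call these \emph{top cylinders}; they partition $\Omega$.

Let $Q^*$ be obtained by extending each side of $Q$ by a quarter of its length at both ends, and intersecting with $\Omega$. For $r_1>1$, set
\[
\cM g(t,x)=\sup_{J\times C\ni(t,x)}\Big(\fint_{J\times C}|g|^{r_1}d\sigma\Big)^{1/r_1},
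\]
where $J$ is any open interval and $C\subset\bR^d_+$ is any open cube. This is dominated by the composition of the maximal operators in $t$ and in $x$. We fix $r_1$ so close to $1$ that $\cM$ is bounded on $L_p(\omega)$. The reverse H\"older inequalities for $\omega_0$ and $w/x_d$ give $\ve_0>0$ with
\begin{equation}\label{Ainf}
\omega(E)\le N\big(\sigma(E)/\sigma(Q)\big)^{\ve_0}\omega(Q),\qquad E\subset Q\in\cD .
\end{equation}

\subsection{Oscillation on larger boxes}
We call $R=J\times C'\times(a,b)$ a \emph{$\Lambda$-box} if three conditions hold: $b\le\Lambda a$; the sides of $C'$ are within a factor $\Lambda$ of $b-a$; and $|J|$ is within a factor $\Lambda$ of $(b-a)\int_a^bm$.

\begin{lemma}\label{osc}
Let Assumption \ref{ass} hold in $\Omega$, and let $S$ be an interval with $|S|\le\delta\tau_0$. For each $\Lambda$-box $R$ there are simple coefficients with
\[
\fint_R1_S(t)\Big(\sum|a_{ij}-\bar a_{ij}|+|a_0-\bar a_0|\Big)d\sigma\le N(\Lambda)\delta .
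\]
For $R=Q^*$ with $Q\in\cD$, the left-hand side can be made smaller than any given number by taking $\delta$ small, uniformly in $Q$.
\end{lemma}

\begin{proof}
The cubes of side $c(\Lambda)(b-a)$ in $C'\times(a,b)$ have time scales comparable to $|J|$. If one of these exceeds $\tau_0$, then $|S|\le N(\Lambda)\delta|J|$, and any simple coefficients will do. Otherwise, $R$ is covered by a grid of at most $N(\Lambda)$ congruent overlapping boxes, each with $\operatorname{osc}\le N(\Lambda)\delta$.

Let $\mathcal V$ be either of the linear spaces $\{v(t,x_d)\}$ and $\{v_1(t)+v_2(x_d)\}$. Let $R_1,R_2$ be boxes that differ in only one side and overlap in a fixed proportion, and let $v^i\in\mathcal V$ be given on $R_i$. Then $v^1-v^2$ extends from $R_1\cap R_2$ to some $e\in\mathcal V$ with
\[
\|e\|_{L_1(R_2)}\le N\|v^1-v^2\|_{L_1(R_1\cap R_2)}.
\]
The function equal to $v^1$ on $R_1$ and to $v^2+e$ on $R_2$ belongs to $\mathcal V$. So the $L_1$ distance of a function from $\mathcal V$ on $R_1\cup R_2$ is at most $N$ times the sum of its distances on $R_1$ and $R_2$. Gluing in one coordinate direction after another gives $\operatorname{osc}(R)\le N(\Lambda)\delta$.

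If $Q$ does not touch the boundary, then $Q^*$ is a $\Lambda$-box for a fixed $\Lambda$. If it does, remove from $Q^*$ a boundary layer of small relative $\sigma$-measure. What remains is a $\Lambda$-box, with $\Lambda$ depending on that relative measure.
\end{proof}

\section{Equations with coefficients independent of $x'$}\label{s4}
In this section,
\[
Lu=m(x_d)(u_t+Vu)-a_{ij}(t,x_d)D_{ij}u,\qquad a_{dd}=1,
\]
where $V(t,x)$ is measurable, $\nu\lambda\le V\le\lambda/\nu$, and $\lambda\ge0$. We assume that $m$ and $1/m$ are bounded, but \emph{no constant will depend on these bounds}.

Let $\cW$ be the set of functions in $\bigcap_{1<q<\infty}W^{1,2}_q(\Omega)$ that vanish on $\{x_d=0\}$, and let $\cW_c$ be those of bounded support. By mollifying odd extensions, it suffices to prove estimates on $\cW_c$ for $u\in\cC$.

If $\lambda>0$, the equation $Lv=g$ has a solution $v\in\cW$ for every bounded $g$ of bounded support. For large $\lambda$, this is the $W^{1,2}_q$-solvability theorem of \cite{D12} for uniformly parabolic equations with $a_{dd}=a_{dd}(x_d)$ and the other leading coefficients measurable in $(t,x_d)$, combined with odd reflection. It extends to all $\lambda>0$ by the method of continuity, since testing with $|v|^{q-2}v$ bounds $\|v\|_{L_q}$.

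We write $|g|_q(x_d)$ for the $L_q$ norm in $(t,x')$, and
\[
\|g\|_{Y^\gamma_q}=\Big(\int_0^\infty|g|_q^r\,x_d^\gamma\,dx_d\Big)^{1/r}.
\]
Here $r\in(1,2)$ is fixed below, and $q\in(1,\infty)$ is an auxiliary exponent. Note that $Y^1_r=L_r(\sigma)$. Finally, $G_z$ is the Dirichlet Green operator of $zm-d^2/dx^2$ on $\bR_+$, with kernel $G_z(x,y)$.

\subsection{Zeroth-order estimates}
Let $\mathbf b=(a_{id})_{i<d}$. By ellipticity,
\[
(a_{ij})_{i,j<d}=\mathbf b\mathbf b^{T}+\Sigma^2+\nu I
\]
with $\Sigma(t,x_d)$ symmetric. Extend $m$ and $\Sigma$ evenly, and $\mathbf b$ oddly, in $x_d$. With independent Brownian motions $W$ in $\bR$ and $W'$ in $\bR^{d-1}$, define
\begin{gather*}
X_s=x_d+\sqrt2\,W_s,\qquad \mathsf T_s=t-\int_0^sm(X),\\
Z_s=\sqrt2\int_0^s\mathbf b(\mathsf T,X)\,dW+\sqrt2\int_0^s\Sigma(\mathsf T,X)\,dW'.
\end{gather*}
We take jointly measurable versions, and put
\[
\Phi_s(t,x)=(\mathsf T_s,\,x'+Z_s,\,X_s),\qquad H_s=e^{\nu s\Delta_{x'}}.
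\]
For a fixed sample and fixed $x_d$, the map $(t,x')\mapsto(\mathsf T_s,x'+Z_s)$ preserves Lebesgue measure and commutes with translations in $x'$.

\begin{lemma}\label{zero}
For $u\in\cW_c$ we have $|u|_q\le G_{\nu\lambda}|Lu|_q$. Moreover, there is a positive linear operator $\cG$ with $|u|\le\cG|Lu|$ such that $x_d^{-2}\cG$ is bounded
\begin{itemize}
\item on $Y_q^\gamma$, if $r-1<\gamma<2r-1$;
\item on $L_p(\omega_0x_d^\gamma)$, if $p-1<\gamma<2p-1$ and $\omega_0\in A_p$.
\end{itemize}
The bounds do not depend on $m$.
\end{lemma}

\begin{proof}
Let $\mathfrak e$ be the first time $X$ hits $0$, and set $\cG g=E\int_0^{\mathfrak e}(H_sg)(\Phi_s)\,ds$. Adding to $Z$ an independent Brownian motion with generator $\nu\Delta_{x'}$ gives a diffusion with generator $mV-L$. The Feynman--Kac formula therefore yields
\[
|u|\le E\int_0^{\mathfrak e}e^{-\nu\lambda\int_0^sm(X)}(H_s|Lu|)(\Phi_s)\,ds\le\cG|Lu|.
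\]
Minkowski's inequality gives the first assertion, and also $|\cG g|_q\le G_0|g|_q$. Since $G_0(x,y)=\min(x,y)$, Hardy's inequalities give the bound on $Y^\gamma_q$.

Now take the $L_p$ norm in $x'$ only. This bounds $\|\cG g\|_{L_p(dx')}$ at height $x$ by an integral over $y$ of convolutions in $t$, applied to $\|g\|_{L_p(dx')}$ at height $y$. The symbols of these convolutions are $G_{i\eta}(x,y)$.

For $\operatorname{Re}z\ge0$ we have $|G_z(x,y)|\le\min(x,y)$. For $|\arg z|\le3\pi/4$, the form $\int|g'|^2+zm|g|^2$ is coercive after a rotation, and $|g(x)|\le\sqrt x\,\|g'\|_2$. So $G_z(x,y)$ is holomorphic there and bounded by $N\sqrt{xy}$. By the three lines theorem in $\log z$,
\[
|G_z(x,y)|\le N\min(x,y)\max(x/y,y/x)^{\ve/2},\qquad|\arg z|\le\pi/2+\ve\pi/4.
\]
By Cauchy's estimates and the weighted Mikhlin theorem \cite{Ku}, the convolutions have norms on $L_p(\omega_0)$ bounded by $N_\ve$ times the right-hand side. For small $\ve$, Hardy's inequalities finish the proof.
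\end{proof}

\subsection{$L_r$ estimates}
For the rest of this section, assume that $k\in A_\infty(\bR_+)$. Then $k$ satisfies a reverse H\"older inequality with some exponent $r_2>1$. We fix $1<r<\min(r_2,2)$.

\begin{lemma}\label{ode}
The family $T_z=zmG_z$, where $\operatorname{Re}z\ge0$ and $z\ne0$, is $R$-bounded on $Y^0_q$.
\end{lemma}

\begin{proof}
Fix $x>0$ and let $g=G_z(x,\cdot)$. We first show that
\begin{equation}\label{L1}
|z|\int_0^\infty|g|k\le Nx .
\end{equation}
Since $\operatorname{Re}z\ge0$, the function $|g|$ is convex on $(0,x)$ and on $(x,\infty)$. Hence both $|g(y)|$ and $|g(y)|/y$ increase on $(0,x)$ and decrease on $(x,\infty)$. Let
\[
I_\rho=(x-\rho,x+\rho)\cap\bR_+,\qquad \tau_\rho=\frac{\rho}{x+\rho}\int_{I_\rho}k,
\]
and choose $\rho$ with $|z|\tau_\rho=1$.

The energy $\mathcal E=\int|g'|^2+|z|m|g|^2$ is at most $\sqrt2|g(x)|$. We have $|g(x)|^2\le x\mathcal E$. If $\rho<x$, averaging over $I_\rho$ against $m$ also gives $|g(x)|^2\le N\rho\mathcal E$. Therefore $|g|\le N\min(x,\rho)$, and so
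\[
|z|\sup|g|\int_{I_\rho}k\le Nx.
\]

Put $M(R)=\sup_{|y-x|\ge R}|g(y)|$. Caccioppoli's inequality gives
\[
|z|\int_{|y-x|>2R}m|g|^2\le NR^{-1}M(R)^2.
\]
By the monotonicity of $|g|$ and the doubling of $k$, it follows that $M(3R)\le N(|z|\tau_R)^{-1/2}M(R)$. Reverse doubling gives $|z|\tau_R\ge c(R/\rho)^\ve$ for $R\ge\rho$. Thus $M(3^j\rho)\le N^j3^{-\ve j(j-1)/4}\sup|g|$. Since $\int_{I_{3^j\rho}}k\le N^j\int_{I_\rho}k$, summing over $j$ proves \eqref{L1}.

Let $d\varsigma=yk(y)\,dy$, and let $M_\varsigma$ be the uncentered maximal operator for $\varsigma$. The superlevel sets of $|g(y)|/y$ are intervals containing $x$. So \eqref{L1} implies
\[
|T_zf|\le Nk\,M_\varsigma(f/k).
\]
The weight $k^{r-1}/y$ belongs to $A_r(\varsigma)$, because this condition reads
\[
\|k\|_{L_r(I)}\|y\|_{L_{r'}(I)}\le N\int_Iyk\,dy,
\]
which follows from reverse H\"older and doubling. The weighted Fefferman--Stein inequality, with values in $L_q(\ell_2)$, now gives
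\[
\Big\|\Big(\sum|T_{z_j}f_j|^2\Big)^{1/2}\Big\|_{Y_q^0}\le N\Big\|\Big(\sum|f_j|^2\Big)^{1/2}\Big\|_{Y_q^0}.
\]
In $Y_q^0$ this is equivalent to $R$-boundedness.
\end{proof}

\begin{proposition}\label{frozen}
Let $\gamma=0$ or $r-1<\gamma<2r-1$. For $u\in\cW_c$,
\[
\big\|\,m|u_t|+\lambda m|u|+|D^2u|\,\big\|_{Y_q^\gamma}\le N\|Lu\|_{Y^\gamma_q}.
\]
\end{proposition}

\begin{proof}
First let $\gamma=0$, $Y=Y^0_q$, and $u\in\cC$. Lemmas \ref{zero} and \ref{ode} give $\lambda\|mu\|_Y\le N\|Lu\|_Y$. We may therefore assume $V=0$. Put $f=Lu$.

\emph{Step 1: tangential derivatives.} Extend $u$ and $f$ oddly in $x_d$, and regard $Y$ as a space on $\bR^{d+1}$. For almost every sample, composition with $\Phi_s$ is an isometry of $Y$ that commutes with $H_{s'}$ and $D_{x'}$. Apply It\^o's formula to $s\mapsto(H_{s-s_0}u)(\Phi_s)$. For $0<s_0<S$ it gives
\[
u\circ\Phi_{s_0}=E\Big[H_{S-s_0}(u\circ\Phi_S)+\int_{s_0}^SH_{s-s_0}(f\circ\Phi_s)\,ds\;\Big|\;\mathcal F_{s_0}\Big].
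\]
Apply $D_{x'}^2$, take the norm in $Y$, and then the $L_r$ norm in the sample and in $s_0\in(0,S)$. The conditional expectation is a contraction, and the left-hand side becomes $S^{1/r}\|D^2_{x'}u\|_Y$.

The first term on the right stays bounded as $S\to\infty$, because $\|D_{x'}^2H_su\|_Y\le N_u/(1+s)$. For the second, fix the sample and $x_d$, and use the maximal $L_r(L_q)$ regularity of the heat equation in $(s,x')$. This bounds it by $NS^{1/r}\|f\|_Y$. Letting $S\to\infty$, we obtain $\|D_{x'}^2u\|_Y\le N\|f\|_Y$.

\emph{Step 2: the normal variable.} We use Weis's theorem \cite{We}: on a UMD space $Y$, a $C^1$ symbol $T(\eta)$ is an $L_r(\bR;Y)$ multiplier if the families $T(\eta)$ and $\eta T'(\eta)$, $\eta\neq0$, are $R$-bounded. For $T(\eta)=T_{i\eta}$ we have $\eta T'=T-T^2$, so Lemma \ref{ode} applies.

Thus $\|mv_s\|\le N\|mv_s-D_{dd}v\|$ in $L_r(\bR;Y)$ for $v=\chi(s/R)u(t+s,x)$, where $\chi$ is a cutoff function. Letting $R\to\infty$ and using the equation,
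\[
\|mu_t\|_Y+\|D_{dd}u\|_Y\le N\|mu_t-D_{dd}u\|_Y\le N\|f\|_Y+N\|DD_{x'}u\|_Y.
\]
The mixed-norm estimate for the Laplacian, applied to the odd extension and rescaled in $x'$, gives
\[
\|D_dD_{x'}u\|_Y\le\ve\|D_{dd}u\|_Y+N_\ve\|D^2_{x'}u\|_Y.
\]
Together with Step 1, this proves the case $\gamma=0$.

\emph{Step 3: weights.} Apply this case to $\zeta(2^{-j}x_d)u$, where $\zeta\in C_0^\infty((1/2,4))$ equals $1$ on $[1,2]$. Multiply the $r$th powers by $2^{j\gamma}$ and sum. The error terms are $\|Du/x_d\|$ and $\|u/x_d^2\|$ in $Y^\gamma_q$. By interpolation on dyadic layers, the first is at most $\ve\|D^2u\|+N_\ve\|u/x_d^2\|$. The second is controlled by Lemma \ref{zero}.
\end{proof}

\subsection{Boundary and interior estimates for homogeneous equations}
Suppose in addition that $\int_0^1k\approx1$. Let $Q\subset Q^*\subset\{x_d<3\}$ be boxes with sides comparable to $1$, such that $\operatorname{dist}(Q,\Omega\setminus Q^*)\approx1$. We assume that either both touch $\{x_d=0\}$, or $Q^*\subset\{x_d>1/2\}$. Norms without a subscript below are those of $L_r(Q^*,\sigma)$.

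\begin{lemma}\label{hom}
Let $h\in\bigcap_qW^{1,2}_q(Q^*)$ vanish on $\{x_d=0\}$ and satisfy $Lh=0$ in $Q^*$. Then
\begin{equation}\label{h1}
\sup_Q\big(|h|/x_d+|Dh|\big)+\|D^2h\|_{L_r(Q)}\le N\|mh\|.
\end{equation}
If $V=0$, then
\begin{equation}\label{h2}
\sup_Q|DD_{x'}h|\le N\big(\|mh_t\|+\|D^2h\|\big).
\end{equation}
If moreover $a_{ij}=\delta_{ij}$, then $\sup_Q|h_t|/x_d\le N\|mh_t\|$.
\end{lemma}

\begin{proof}
By doubling, there is $n_0$ such that $\int_Im\ge c|I|^{n_0}$ for all intervals $I\subset(0,4)$.

\emph{Step 1: affine approximation.} Let $B$ be a spatial box with sides comparable to $\rho$, and let $B^+$ be its upper half. Let $P_B$ be the orthogonal projection of $L_2(B^+,m\,dx)$ onto affine functions. Since $m$ is doubling on $B^+$,
\begin{equation}\label{P1}
\sup_B\big(|P_Bh|+\rho|DP_Bh|\big)\le N\int_{B^+}m|h|\Big/\int_{B^+}m .
\end{equation}
By Poincar\'e's inequality,
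\begin{equation}\label{P2}
\big\|\,|h-P_Bh|+\rho|D(h-P_Bh)|\,\big\|_{L_r(B,\sigma)}\le N\rho^2\|D^2h\|_{L_r(B,\sigma)}.
\end{equation}
Indeed, \eqref{P2} holds with some affine $P$ in place of $P_Bh$. The difference $P_B(h-P)$ is controlled by \eqref{P1} and the trace inequality on horizontal slices of $B^+$.

Cut a box $R$ between $Q$ and $Q^*$ into pieces of spatial size $\rho$. Then \eqref{P1} and \eqref{P2} give, for some $n_1$,
\[
\big\||h|+|Dh|\big\|_{L_r(R,\sigma)}\le N\rho\|D^2h\|_{L_r(R,\sigma)}+N\rho^{-n_1}\|mh\|.
\]
For a cutoff $\zeta$, the function $L(\zeta h)$ is bounded by a multiple of $|Dh|+(1+m)|h|$. Apply Proposition \ref{frozen} with $\gamma=1$ and $q=r$, and use the standard iteration over nested boxes. It follows that the norms of $D^2h$, $Dh$, and $h$ in $L_r(\sigma)$ on any smaller box are at most $N\|mh\|$. Normalize $\|mh\|=1$. Below we shrink the box finitely many times.

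\emph{Step 2: removing the weight.} Suppose that $\|D^2(\zeta h)\|_{Y_r^\gamma}\le N$, where $\vartheta=(\gamma+1)/r\in(1,2)$. Integrating in $x_d$ gives
\begin{equation}\label{pt}
|D(\zeta h)|_r+|\zeta h|_r/x_d\le Nx_d^{1-\vartheta}.
\end{equation}
For a cutoff $\zeta_1$ supported where $\zeta=1$,
\begin{equation}\label{comm}
|L(\zeta_1h)|\le N(1+k)\big(|D(\zeta h)|+|\zeta h|/x_d\big).
\end{equation}
Since $k\in L_{r_2}(0,3)$, the right-hand side is bounded in $Y_r^{\gamma'}$ whenever $(\gamma'+1)/r>\vartheta-1+1/r_2$. By Proposition \ref{frozen}, we can thus lower $\vartheta$ in finitely many steps until it is close to $1$. Because $r<r_2$, we can then pass to $\gamma'=0$.

\emph{Step 3: raising $q$.} Let $v=\zeta h$ satisfy $\|mv_t\|_{Y_q^0}+\|D^2v\|_{Y^0_q}\le N$. As an $L_q$-valued function of $x_d$, $Dv$ is then bounded and H\"older continuous with exponent $1/r'$.

Let $\Delta_\ve v$ be the increment of $v$ under a translation of length $\ve\le1$ in $(t,x')$. Every interval of length $\rho$ in $(0,4)$ contains a point where $|v_t|_q\le N\rho^{-n_0}$. Hence
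\[
e:=\sup_{x_d}|\Delta_\ve v|_q\le N\ve\rho^{-n_0}+N\rho .
\]
Every such interval also contains a point where $|D_{x'}^2v|_q\le N\rho^{-1/r}$. By interpolation and the H\"older continuity of $Dv$,
\[
|D\Delta_\ve v|_q\le Ne/\rho+N(e\rho^{-1/r})^{1/2}+N\rho^{1/r'}.
\]
Optimizing $\rho$ in both inequalities gives $\sup_{x_d}|\Delta_\ve Dv|_q\le N\ve^\beta$, with $\beta>0$ independent of $q$.

By Nikol'skii's embedding, $\sup_{x_d}|Dv|_{q_1}\le N$ whenever $q\le q_1\le\infty$ and $1/q-1/q_1<\beta/d$. The same bound follows for $v/x_d$. If $q_1<\infty$, then \eqref{comm} and Proposition \ref{frozen} give the hypothesis of this step with $q_1$ in place of $q$. After finitely many repetitions we reach $q_1=\infty$. This proves \eqref{h1}.

\emph{Step 4: derivatives.} The last assertion of the lemma is \eqref{h1} for difference quotients in $t$.

For \eqref{h2}, normalize $\|mh_t\|+\|D^2h\|=1$. Let $B$ be the spatial part of $Q^*$, and let $\ell=P_Bh(t_0,\cdot)$ for a fixed $t_0$. Applying \eqref{P1} to $h_t$ and using \eqref{P2}, we find $\||h-\ell|+|D(h-\ell)|\|\le N$.

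In the boundary case, $\int x_d|D_{dd}h|_r\,dx_d\le N$. So the trace of $h-\ell$ on $\{x_d=0\}$, which is $-\ell(x',0)$, is bounded. We may thus replace $\ell$ by $x_dD_d\ell$.

In both cases, $\tilde h=h-\ell$ satisfies the hypotheses of the lemma. As in \eqref{pt}, $|\tilde h|_r\le Nx_d^{2-2/r}$, with the norm taken over the cross-section of $Q^*$. Since $k\in L_r(0,3)$, we get $\|m\tilde h\|\le N$.

Now apply \eqref{h1} to $\tilde h$ on an intermediate box. There $D_{x'}\tilde h$ is bounded, and in the boundary case $|D_{x'}\tilde h|_r\le Nx_d^{1/r'}$. So $mD_{x'}\tilde h$ is bounded in $L_r(\sigma)$ on that box. Finally, \eqref{h1} for difference quotients of $\tilde h$ in $x'$ gives \eqref{h2}.
\end{proof}

\section{Equations with partially VMO coefficients}\label{s5}
We return to the setting of Section \ref{s3}, with $T=\infty$. Let $u\in\cC$ in case (B), and $u\in C_0^\infty(\Omega)$ in case (A). Put $f=\sL u$ and
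\[
F_1=\lambda m|u|,\quad F_2=|DD_{x'}u|,\quad F_3=m|u_t|,\quad F=F_1+F_3+|D^2u|.
\]
For $Q\in\cD$, write $\av{g}_Q=(\fint_{Q^*}|g|^rd\sigma)^{1/r}$, where $r\in(1,r_1)$ is sufficiently close to $1$. Given simple coefficients, let
\[
\bar\sL u=m(\bar a_0u_t+\lambda c_0u)-\bar a_{ij}D_{ij}u.
\]
The bi-Lipschitz change of time $t'=\int dt/\beta_1$, with $\beta_2$ absorbed into $m$, brings $\bar\sL$ to the form considered in Section \ref{s4}. It preserves $A_p$ weights in time.

\begin{lemma}\label{loc}
For $Q=J\times C\in\cD$ and $i=1,2,3$,
\begin{equation}\label{l1}
\Big(\fint_Q\big(F_i-N(1+\psi_C)\av F_Q\big)_+^r\,d\sigma\Big)^{1/r}\le N\av{\bar\sL u}_Q+N\sum_{j<i}\av{F_j}_Q .
\end{equation}
If $Q$ is a top cylinder, then for every $\ve>0$,
\begin{equation}\label{l2}
\fint_QF\,d\sigma\le N\av{\bar\sL u}_Q+\ve\av F_Q+N_\ve\av{u/x_d^2}_Q .
\end{equation}
\end{lemma}

\begin{proof}
Rescale so that $Q$ has unit sides. If $Q$ does not touch the boundary, translate it to $\{1<x_d<2\}$. In that case, also replace $m$ by the even periodic extension of its restriction to the $x_d$-side of $Q^*$.

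In either case $k\in A_\infty(\bR_+)$ with a uniform constant, $\int_0^1k\approx1$, and $k\approx\psi_C$ on $Q$. By \eqref{trunc}, we may truncate $m$ from above and below. Both sides of \eqref{l1} and \eqref{l2} converge when the truncation is removed, because $k\in L_r(0,3)$. So Section \ref{s4} applies after the change of time.

Consider the operators
\[
L_1=\bar\sL,\qquad L_2=\bar\sL-\lambda c_0m,\qquad L_3=\bar a_0m\partial_t-\Delta.
\]
Since $\bar a_{dd}=1$, we have $|L_iu|\le|\bar\sL u|+N\sum_{j<i}F_j$. Work in the new time variable. Let $v=e^{t}\tilde v$, where $\tilde v\in\cW$ solves
\[
(L_i+m)\tilde v=e^{-t}1_{Q^*}L_iu.
\]
Proposition \ref{frozen}, with $\gamma=1$ and $q=r$, applies to $\tilde v$. Indeed, a cutoff at distance $R$ produces an error $O(R^{1/r-1})$. Therefore
\[
\av{m|v_t|+|D^2v|}_Q\le N\av{L_iu}_Q,
\]
and for $i=1$ the same bound holds for $\lambda mv$.

The function $h=u-v$ solves $L_ih=0$ in $Q^*$. Apply the $i$th assertion of Lemma \ref{hom}. It bounds $\lambda m|h|$, $|DD_{x'}h|$, or $m|h_t|$, respectively, by
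\[
N(1+\psi_C)\big(\av F_Q+\av{L_iu}_Q\big)\qquad\text{on }Q.
\]
Since $\psi_C$ is bounded in $L_r(Q,\sigma)$, \eqref{l1} follows.

For \eqref{l2}, apply Proposition \ref{frozen} to $\zeta u$, where $\zeta$ is a cutoff. In $L_r(Q^*)$, the one-dimensional Sobolev inequality gives $\|mu\|\le N\|u\|+N\|D_du\|$. Interpolation then gives $\||Du|+(1+m)|u|\|\le\ve\|D^2u\|+N_\ve\|u\|$.
\end{proof}

\begin{proposition}\label{apriori}
Let $\|\cdot\|$ be the norm of $L_p(\omega)$. If $\delta$ is sufficiently small and $u$ is supported in a time interval of length at most $\delta\tau_0$, then $\|F\|\le N\|f\|$.
\end{proposition}

\begin{proof}
Note that $\|F\|<\infty$. Let $\delta_1>0$, to be chosen last. If $\delta$ is small, Lemma \ref{osc} and H\"older's inequality provide, for each $Q\in\cD$, simple coefficients with
\begin{equation}\label{fr}
\av{\bar\sL u}_Q\le N\inf_Q\big(\cM f+\delta_1\cM F\big).
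\end{equation}
In case (A), let $\bE F$ equal $\fint_QF\,d\sigma$ on each top cylinder $Q$. In case (B), let $\bE F=0$.

\emph{Step 1: level sets.} Put
\[
\Gamma_i=\cM f+\delta_1\cM F+\sum_{j<i}\cM F_j+\bE F.
\]
We claim that for large $A$, for $\eta\in(0,1)$, and for $s>0$,
\begin{equation}\label{gl}
\omega\{F_i>As,\ \Gamma_i\le\eta s\}\le N\big(A^{-p_1}+\eta^{\ve_0}\big)\,\omega\{\cM F>s\}.
\end{equation}
The set $\{\cM F>s\}$ is open, has finite $\omega$-measure, and contains $\{F_i>As\}$ up to a null set. Decompose it into maximal cylinders $Q\in\cD$. We need only consider those $Q$ containing a point where $\Gamma_i\le\eta s$.

If $Q$ is a top cylinder, Chebyshev's inequality gives $\sigma(Q\cap\{F_i>As\})\le\eta\sigma(Q)$, and we use \eqref{Ainf}.

Otherwise, the parent $\hat Q=\hat J\times\hat C$ contains a point where $\cM F\le s$. Hence $\av F_{\hat Q}\le Ns$. By \eqref{l1} and \eqref{fr}, the set $\hat Q\cap\{F_i>As\}$ lies in the union of $\{\psi_{\hat C}>A/N\}$ and a set of $\sigma$-measure at most $N\eta\sigma(\hat Q)$. We apply \eqref{p1} to the former and \eqref{Ainf} to the latter. Since $\omega(\hat Q)\le N\omega(Q)$, summing over $Q$ proves \eqref{gl}.

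Multiply \eqref{gl} by $s^{p-1}$ and integrate. As $p_1>p$, taking $A$ large and then $\eta$ small gives, for any $\ve_i>0$,
\[
\|F_i\|\le\ve_i\|F\|+N(\ve_i)\Big(\|f\|+\delta_1\|F\|+\sum_{j<i}\|F_j\|+\|\bE F\|\Big).
\]
The equation gives $F\le|f|+N(F_1+F_2+F_3)$. Choosing $\ve_3$, $\ve_2$, $\ve_1$, and $\delta_1$ small, in this order, we obtain
\begin{equation}\label{top}
\|F\|\le N\|f\|+N\|\bE F\|.
\end{equation}
This finishes case (B).

\emph{Step 2: case \textup{(A)}.} Let $\Theta[u]$ equal $\av{u/x_d^2}_Q$ on each top cylinder $Q$. By \eqref{top}, \eqref{l2}, and \eqref{fr}, for small $\delta_1$,
\begin{equation}\label{top2}
\|F\|\le N\|f\|+N\|\Theta[u]\|.
\end{equation}
Let $M$ be large. Choose $\Lambda=\Lambda(M)$ such that $\Lambda y\ge Ms$ and $\Lambda\kappa(y)\ge M\kappa(s)$ whenever $|\log(s/y)|\le3M$. Take $\chi\in C_0^\infty((-3,3))$ equal to $1$ on $[-2,2]$. For $(t_0,x_0',y)\in\Omega$, set
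\[
\zeta=\chi\Big(\frac{\log(x_d/y)}M\Big)\,\chi\Big(\frac{t-t_0}{\Lambda\kappa(y)}\Big)\prod_{i<d}\chi\Big(\frac{x_i-x_{0i}}{\Lambda y}\Big).
\]
Let $R$ and $R_0$ be the boxes where all the arguments of $\chi$ lie in $(-3,3)$ and in $(-1,1)$, respectively. Then $\zeta=1$ on $Q^*$ for every top cylinder $Q$ that meets $R_0$.

The box $R$ is a $\Lambda'(M)$-box. Take the simple coefficients given by Lemma \ref{osc} on $R$. Then $\bar\sL(\zeta u)=g_1+g_2$, where $g_2=\zeta(\bar\sL-\sL)u$ and
\[
|g_1|\le N1_R\big(|f|+H/M\big),\qquad H=\frac{|Du|}{x_d}+\frac{|u|}{x_d^2}+\frac{m|u|}{\kappa(x_d)}.
\]
On each dyadic $x_d$-interval, \eqref{RH} and the one-dimensional Sobolev inequality bound the last term of $H$ in $L_p$ by the first two. Since $p-1<\gamma<2p-1$, Hardy's inequality then gives $\|H\|\le N\|D^2u\|$.

By Lemma \ref{zero}, $|\zeta u|\le\cG|g_1|+\cG|g_2|$. Here we truncate $m$ and include the resulting error, which is arbitrarily small in $L_r(\sigma)$, in $g_2$. The weighted bound in Lemma \ref{zero} gives
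\[
\big\|\Theta[\cG|g_1|]\big\|\le N\big\|\cM(x_d^{-2}\cG|g_1|)\big\|\le N\|g_1\|.
\]
The bound in $L_r(\sigma)$ gives, on $R_0$,
\[
\Theta[\cG|g_2|]\le N(M)\Big(\fint_R|g_2|^rd\sigma\Big)^{1/r}\le N(M)\delta^{\beta}\inf_R\cM F,\qquad\beta=\frac1r-\frac1{r_1}.
\]
Consequently,
\[
\int_{R_0}\Theta[u]^p\omega\le N\int_R\big(|f|^p+M^{-p}H^p+N(M)\delta^{\beta p}(\cM F)^p\big)\,\omega .
\]
Integrate this against $y^{-d}\kappa(y)^{-1}dt_0\,dx_0'\,dy$. The parameters for which a given point lies in $R$ have total mass $6M(6\Lambda)^d$. For $R_0$, the mass is $2M(2\Lambda)^d$. Hence
\[
\|\Theta[u]\|\le N\|f\|+\big(N/M+N(M)\delta^\beta\big)\|F\|.
\]
Insert this in \eqref{top2}, and take $M$ large and then $\delta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Until Step 3, let $T=\infty$.

\emph{Step 1: the a priori estimate.} If $\tau_0<\infty$, apply Proposition \ref{apriori} to $\xi(t-s)u$, where $\xi$ is a bump function supported in an interval of length $\delta\tau_0$. Integrating the $p$th power in $s$ gives
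\[
\|F\|\le N\|f\|+N(\delta\tau_0)^{-1}\|mu\|.
\]
For $\lambda>\lambda_0/\tau_0$, the last term is absorbed. This proves \eqref{est} for $q=p$.

For $q\neq p$, we use extrapolation in the form of \cite[Theorem 2.5]{DK18}. It states that an inequality in $L_p(\bR,\omega_0)$, valid whenever $[\omega_0]_{A_p}\le K'(p,q,K)$, implies the same inequality in $L_q(\bR,\omega_0)$ whenever $[\omega_0]_{A_q}\le K$. By density, \eqref{est} holds on $\sW$.

\emph{Step 2: existence.} The coefficients $(1-s)\delta_{ij}+sa_{ij}$, $a_0^s$, $c_0^s$ satisfy our assumptions for all $s\in[0,1]$. By the method of continuity, it suffices to solve $\sL_0u=f$. The range $\sL_0\sW$ is closed, hence weakly closed. So it is enough to approximate each $f\in C_0^\infty(\Omega)$ weakly by elements of the range.

Suppose first that $m\ge c>0$. Let $m_n=\min(m,n)$, and let $u_n\in\cW$ solve the model equation with $m_n$. For small $\ve$, independent of $n$, the function
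\[
x_d\exp\Big(-\ve\big(\sqrt{1+t^2}+\sqrt{1+|x'|^2}+x_d\big)\Big)
\]
is a strict supersolution. Thus $u_n$ and its derivatives in $(t,x')$ are bounded by multiples of it, uniformly in $n$. By the equation, $Du_n$ and $D^2u_n$ are bounded and decay exponentially, for each $n$. The weights and $m$ grow at most polynomially in the mean.

In case (B), it follows that $u_n\in\sW$ and
\[
\sL_0u_n-f=(m-m_n)(\partial_t+\lambda)u_n\to0.
\]
In case (A), we have $u_n\in\sW(m_n)$. By \eqref{trunc}, Step 1, and Hardy's inequality, $\|u_n/x_d^2\|+\|Du_n/x_d\|\le N\|f\|$. Let $\zeta_\rho(x_d)$ vanish for $x_d<\rho$ and equal $1$ for $x_d>2\rho$. Then $\zeta_\rho u_n\in\sW$. For small $\rho$, the difference $\sL_0(\zeta_\rho u_n)-f$ is the sum of two terms. One tends to $0$ as $n\to\infty$. The other is uniformly bounded in norm and supported in $\{x_d\le2\rho\}$. So $\sL_0(\zeta_\rho u_{n(\rho)})\rightharpoonup f$ as $\rho\to0$, for suitable $n(\rho)$.

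For general $m$, put $m^n=\max(m,1/n)$, and let $u^n\in\sW(m^n)\subset\sW(m)$ be the solution just found. The function
\[
\sL_0u^n-f=(m-m^n)(\partial_t+\lambda)u^n
\]
is bounded in $L_{q,p}$, by \eqref{trunc} and Step 1. It vanishes where $m\ge1/n$, so it tends weakly to $0$.

\emph{Step 3: $T<\infty$.} Extend the coefficients evenly across $t=T$, which preserves Assumption \ref{ass} up to a constant factor in $\delta$. If $f$ is supported in $\{t>T\}$, all the approximations in Step 2 vanish for $t<T$. By the method of continuity, $\sL$ is therefore an isomorphism between the subspaces of $\sW$ and $L_{q,p}$ consisting of functions that vanish for $t<T$. This gives uniqueness in $\Omega_T$. Existence and \eqref{est} follow by extending $f$ by zero.
\end{proof}

\section{Necessity of the conditions and proof of Theorem \ref{thm1}}\label{s6}

\begin{proof}[Proof that \textup{(ii)} implies \textup{(i)}]
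Let $u_n$ be the energy solution for $m_n=\min(\max(m,1/n),n)$. As shown above, $u_n\in\sW(m_n)$. By Corollary \ref{cor}, \eqref{trunc}, and Theorem \ref{thm2}, it satisfies \eqref{est} uniformly in $n$. The energies of the $u_n$ are bounded, and every weak limit is the energy solution for $m$. Now \eqref{est} follows by lower semicontinuity.
\end{proof}

\begin{proof}[Proof that \textup{(i)} implies \textup{(ii)}]
Here $\|\cdot\|$ is the norm of $L_p(\bR_+,x^\gamma)$. Let $f_0\in C_0^\infty(\bR_+)$, and let $v$ be the finite-energy solution of
\[
-v''+(zm+|\xi|^2)v=f_0,\qquad \operatorname{Re}z>0.
\]
Take $f=\phi(t,x')f_0(x_d)$ in \eqref{est}, and pair the terms on the left with a bounded, compactly supported function of $x_d$. This produces $L_p$ Fourier multipliers acting on $\phi$. Their symbols are continuous, and are bounded by the operator norms. By duality,
\begin{equation}\label{res}
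|z|\|mv\|+|\xi|^2\|v\|+|\xi|\|v'\|\le N\|f_0\|.
\end{equation}
By weak limits and Fatou's lemma, \eqref{res} holds for all $\operatorname{Re}z\ge0$, all $\xi$, and all $f_0\in L_p$ with compact support in $\bR_+$.

\emph{Step 1: $0<\theta<2$.} Take $z=0$ and $|\xi|=1$, for which the Green function is $e^{-\max(x,y)}\sinh\min(x,y)$. If $0\not\equiv f_0\ge0$, then $v'(0)>0$, so $\gamma>-1$. If $f_0$ is supported in $(0,1)$, then $v=e^{-x}\int f_0\sinh y\,dy$ for $x>1$. By duality, $\int_0^1y^{p'+\gamma(1-p')}dy<\infty$, that is, $\gamma<2p-1$.

From now on $\xi=0$, so that $v=G_zf_0$.

\emph{Step 2: \eqref{RH}.} Let $I=(a,b)$ with $b\le4a$, and let $\varrho=\operatorname{dist}(\cdot,\partial I)$. Denote by $G^I_z$ the Dirichlet Green operator of $I$. We have $v_0:=G_0^I1\approx|I|\varrho$ and $G_0^I(x,y)\le\varrho(x)$. For $z=c/\int_Im\varrho$, with $c$ small, it follows that on $I$,
\[
G_z1_I\ge G^I_z1\ge v_0-zG_0^I(mv_0)\ge v_0/2 .
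\]
Hence \eqref{res} gives
\[
\Big(\fint_I(m\varrho)^p\Big)^{1/p}\le N\fint_Im\varrho .
\]
By H\"older's inequality, there is a small fixed $\ve$ such that $I'=\{\varrho>\ve|I|\}$ carries at least half of $\int_Im\varrho$. Therefore
\[
\Big(\fint_{I'}m^p\Big)^{1/p}\le N\fint_{I'}m.
\]
Every interval in \eqref{RH} has the form $I'$, so \eqref{RH} holds. In particular, $\kappa_l:=\kappa(2^l)$ satisfies $\kappa_l\approx\kappa_{l+1}$.

\emph{Step 3: a lower bound on the imaginary axis.} Fix integers $j\le i$ and $n\ge1$. Set
\[
a=2^j,\qquad b=2^{i+n+1},\qquad \eta^{-2}=\sum_{l=j}^{i+n}\kappa_l^2.
\]
We claim that
\begin{equation}\label{low}
|G_{i\eta}(x,y)|\ge cx,\qquad a\le x\le y\le b,
\end{equation}
where, in the subscript, $i\eta$ is the imaginary spectral parameter.

Let $g=G_{i\eta}(x,\cdot)$ and $\mathcal E(g)=\int|g'|^2+\eta m|g|^2\le\sqrt2|g(x)|$. A tent function $\varphi$ on $(x/2,2x)$ with $\varphi(x)=1$ has $\mathcal E(\varphi)\le N/x$, because $\eta\kappa(x)\le N$. Testing the equation with $\varphi$ gives $1\le\mathcal E(g)\mathcal E(\varphi)$. Thus $|g(x)|\ge cx$.

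For $y>x$, multiply the equation by $\bar g$, integrate over $(y,\infty)$, and take real parts. We get
\[
-(|g|^2)'(y)=2\int_y^\infty|g'|^2,
\]
so $|g|$ decreases on $(x,\infty)$. By Caccioppoli's inequality, $\int_{2b}^\infty|g'|^2\le N|g(b)|^2/b$. In particular, $|g'|\le N|g(b)|/b$ at some point of $(2b,3b)$. Integrating the equation from that point gives, for $x\le y\le b$ and $y\le s\le2b$,
\[
|g'(s)|\le|g(y)|\Big(\frac Nb+\eta\int_s^{3b}m\Big).
\]
Insert these bounds in $-(\log|g|)'(y)=|g(y)|^{-2}\int_y^\infty|g'|^2$ and integrate over $(x,b)$. By Young's inequality for sequences,
\begin{align*}
\log\frac{|g(x)|}{|g(b)|}&\le N+N\eta^2\int_a^{2b}s\Big(\int_s^{3b}m\Big)^2ds\\
&\le N+N\eta^2\sum_{l=j}^{i+n+1}\Big(\sum_{l'=l}^{i+n+2}2^{l-l'}\kappa_{l'}\Big)^2\le N.
\end{align*}
This proves \eqref{low}.

For $x<y$, the kernel $G_{i\eta}(x,y)$ is a function of $x$ times a function of $y$. In \eqref{res}, choose $f_0$ supported in $(2^{i+1},b)$, with the phase that cancels the second factor. Restrict the norm on the left to $(a,2^{i+1})$, and optimize $|f_0|$. Using \eqref{low}, we obtain
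\begin{equation}\label{seq}
\Big(\sum_{l=j}^i\big(2^{-l(1-\theta)}\kappa_l\big)^p\Big)^{1/p}\Big(\sum_{l=i+1}^{i+n}2^{l(1-\theta)p'}\Big)^{1/p'}\le N\Big(\sum_{l=j}^{i+n}\kappa_l^2\Big)^{1/2}.
\end{equation}

\emph{Step 4: \eqref{G}.} Let $\theta\le1$. The left-hand side of \eqref{seq} is then at least $n^{1/p'}(\sum_{l=j}^i\kappa_l^p)^{1/p}$. We first show that
\begin{equation}\label{sum}
\sum_{l\le i}\kappa_l^2\le N\kappa_i^2\qquad\text{for all }i.
\end{equation}
If $p\le2$, the $\ell_p$ norm dominates the $\ell_2$ norm. For a large fixed $n$, the terms with $l\le i$ on the right of \eqref{seq} can be absorbed, and \eqref{sum} follows.

If $p>2$, take $j=i$ to get
\[
n^{1/p'}\kappa_i\le Nn^{1/2}\max_{i\le l\le i+n}\kappa_l.
\]
Since $1/p'>1/2$, there is a fixed $n$ such that every $i$ has an $l\in(i,i+n]$ with $\kappa_l\ge2\kappa_i$. Iterating and using $\kappa_l\approx\kappa_{l+1}$, we get $\kappa_i\le N2^{-(l-i)/n}\kappa_l$ for all $l>i$. This again gives \eqref{sum}.

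Now take $n=1$ in \eqref{seq} and use \eqref{sum}. The numbers $e_l=(2^{-l(1-\theta)}\kappa_l)^p$ satisfy $\sum_{l\le i}e_l\le Ne_i$ for all $i$. Hence $e_l\le N(1-1/N)^{i-l}e_i$ for $l\le i$, which is \eqref{G}.
\end{proof}

\end{document}
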